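\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\wti}{\widetilde}
\newcommand{\bH}{\mathbb{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[McKean rigidity by an explicit vector field]{Cocompact McKean Rigidity
by an Explicit Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin and Zhu showed that the universal cover of a closed manifold with
\(\sec\leq-1\) attains McKean's spectral bound only when it is hyperbolic.
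We give a short proof.  For a nonhyperbolic metric, we write down a bounded
correction to the gradient of a distance function, using the Einstein tensor
and one Poisson equation on the closed manifold.  A single integration by
parts against the corrected field gives a strictly larger lower bound.  The
same field proves rigidity for the \(p\)-Laplacian and for the Cheeger
constant.
\end{abstract}
\maketitle

\section{Introduction}

For a complete Riemannian manifold \(X\) of dimension \(m\geq2\) and for
\(1<p<\infty\), write
\[
  \lambda_{1,p}(X)
  =\inf_{0\neq u\in C_c^\infty(X)}
  \frac{\int_X|\nabla u|^p}{\int_X|u|^p},
  \qquad
  \lambda_1(X)=\lambda_{1,2}(X).
\]
McKean's inequality states that \(\lambda_1(X)\geq(m-1)^2/4\) whenever \(X\)
is simply connected with \(\sec\leq-1\) (see \cite{McK70}).  Many such
manifolds attain this value.  Kuntao Jin and Bo Zhu showed that only one of
them covers a closed manifold (see \cite{JZ26}, Theorem~1.1).  The purpose of
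this paper is to give an elementary proof of their theorem.

\begin{theorem}\label{thm:main}
Suppose that \((M^m,g)\), \(m\geq2\), is closed and connected, with
\(\sec_g\leq-1\).  Then its universal cover satisfies
\[
  \lambda_1(\wti M)\geq\frac{(m-1)^2}{4},
\]
with equality exactly when \(\wti M\) is isometric to \(\bH^m(-1)\).
\end{theorem}

With a few more lines, the argument also gives their nonlinear version
(see \cite{JZ26}, Theorem~1.2).

\begin{theorem}\label{thm:p}
Let \(M\) be as in Theorem~\ref{thm:main}, and fix any \(1<p<\infty\).  Then
\[
  \lambda_{1,p}(\wti M)\geq\left(\frac{m-1}{p}\right)^p,
\]
with equality exactly when \(\wti M\) is isometric to \(\bH^m(-1)\).
\end{theorem}

Theorem~\ref{thm:p} is proved in Appendix~\ref{app:p}.  There we also treat
the endpoint \(p=1\), which is a theorem of Jin, Xiaodong Wang, and Zhu.

\subsection*{Earlier proofs and related rigidity results}

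We know of two earlier proofs of Theorem~\ref{thm:main}.  Jin and Zhu push a
minimizing sequence to the foliated space
\((\wti M\times\partial_\infty\wti M)/\pi_1(M)\) and take a limiting measure.
Candel's theory of leafwise diffusion then yields a Busemann function with
constant Laplacian, and an analysis of the resulting warped product finishes
the proof (see \cite{JZ26} and \cite{Can03}).  Jin, Wang, and Zhu prove the
stronger statement that the Cheeger constant of \(\wti M\) equals \(m-1\)
only in the hyperbolic case.  They disintegrate a limiting measure along the
strong stable foliation and apply Eberlein's minimality theorem
(see \cite{JWZ26}, Theorem~1.1, and \cite{Ebe73}).

Under the opposite hypothesis \(\Ric\geq-(m-1)g\), the corresponding rigidity
theorems are due to X.~Wang for the bottom spectrum and to Ledrappier and
X.~Wang for the volume entropy (see \cite{Wan08} and \cite{LW10}).  Gang Liu
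shortened the latter proof by working with distance functions, although he
still passes to a Busemann limit (see \cite{Liu11}).

The proof given here is a pointwise computation.  It uses no boundary at
infinity, limiting measure, diffusion, dynamics, or splitting argument.  Its
inputs are Hessian comparison, Bochner's formula, the contracted Bianchi
identity, and the solvability of Poisson's equation on a closed manifold.

\subsection*{The vector-field perspective}

Bounding \(\lambda_{1,p}\) from below by means of a vector field is a
standard form of Barta's method (see \cite{BM07} and \cite{LMS10}).  Our
contribution is the choice of the field, and several of its ingredients have
precedents.  The defect \(D\) and the operator \(L\) below are versions, for
a distance function, of the Busemann defect and the drift operator of
\cite{JZ26}.  An expression of the same form as \(L\) occurs in the integral
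formula of \cite{LW10}.  Setti improved McKean's bound when the Ricci
curvature is uniformly below \(-(m-1)\) (see \cite{Set91}); here the
curvature may equal \(-1\) outside a small ball in \(M\).  De Lellis and
Topping combine the Bianchi identity, Bochner's formula, and a Poisson
equation for the scalar curvature, for a different purpose, in their
almost-Schur lemma (see \cite{DT12}).  The exponential weight in
Lemma~\ref{lem:poisson} is the usual device from the proof of the maximum
principle (see \cite{GT01}, Chapter~3).

\subsection*{Outline of the proof}

Put \(n=m-1\).  For a distance function \(r\) on \(\wti M\), set
\[
  D=\Delta r-n\geq0,
  \qquad
  LW=\dv W-n\langle\nabla r,W\rangle .
\]
Let \(q=-\Sc-mn\geq0\), where \(\Sc\) is the scalar curvature.  If \(M\) is
not hyperbolic, the mean value \(\bar q\) of \(q\) on \(M\) is positive.

\begin{enumerate}[label=\textup{(\arabic*)}]
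\item Section~\ref{sec:distance} shows that adding a small field \(W\) to
\(\nabla r\) in McKean's argument produces, to first order, the gain
\(\frac n2(D+LW)\).

\item Section~\ref{sec:field} gives two bounded fields with
\[
  LZ\geq q-CD,
  \qquad
  LF\geq\tfrac12\bar q-\Lambda q,
\]
where \(C\) and \(\Lambda\) are constants.  The function \(q\) cancels in
\(L(F+\Lambda Z)\).

\item Section~\ref{sec:rigidity} takes \(W\) to be a small multiple of
\(F+\Lambda Z\).  The gain is then bounded below by a positive constant.
\end{enumerate}

\section{Distance functions and McKean's inequality}
\label{sec:distance}

From now on, \(M\) is as in Theorem~\ref{thm:main}, \(X=\wti M\), and
\(n=m-1\).  Functions and tensors on \(M\) are identified with their lifts.
Tensors carry the Hilbert--Schmidt norm, \(\Delta=\dv\nabla\), and integrals
over \(X\) are taken with respect to Riemannian volume.

\subsection{Hessian comparison}

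Since \(M\) is compact, \(-A^2\leq\sec\leq-1\) for some \(A\geq1\).  For
\(o\in X\), set
\[
  r=d(o,\cdot),\qquad V=\nabla r,\qquad U_o=\{r>1\}.
\]
By the Cartan--Hadamard theorem, \(r\) is smooth on \(U_o\) and \(X\) is
unbounded.  In particular, every compact subset of \(X\) lies in some
\(U_o\).  The Hessian comparison theorem (see \cite{Pet16}, Chapter~6) gives
\begin{equation}\label{eq:hessian}
  g-dr\otimes dr\leq\nabla^2r\leq b\,(g-dr\otimes dr)
  \quad\text{on }U_o,
  \qquad b=A\coth A.
\end{equation}
Write
\[
  \nabla^2r=g-dr\otimes dr+E,
  \qquad
  D=\tr E=\Delta r-n.
\]
Then \(E\) is positive semidefinite and \(E(V,\cdot)=0\), so
\begin{equation}\label{eq:E}
  |E|\leq D,
  \qquad
  |\nabla^2r|^2=n+2D+|E|^2,
  \qquad
  n\leq\Delta r\leq nb.
\end{equation}

\subsection{Perturbing the radial field}

For a vector field \(W\) on \(U_o\), define
\[
  LW=\dv W-n\langle V,W\rangle.
\]

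\begin{lemma}\label{lem:square}
For every smooth vector field \(W\) on \(U_o\) and every
\(u\in C_c^\infty(U_o)\),
\[
  \int_X|\nabla u|^2
  \geq\int_X\left(\frac{n^2}{4}+\frac n2(D+LW)-\frac{n^2}{4}|W|^2\right)u^2.
\]
\end{lemma}

\begin{proof}
Put \(Y=V+W\).  Integration by parts gives
\[
  0\leq\int_X\left|\nabla u+\frac n2uY\right|^2
  =\int_X|\nabla u|^2-\frac n2\int_X\left(\dv Y-\frac n2|Y|^2\right)u^2.
\]
Since \(|V|=1\) and \(\dv V=n+D\), we have
\(\dv Y-\frac n2|Y|^2=\frac n2+D+LW-\frac n2|W|^2\).
\end{proof}

The choice \(W=0\) is McKean's inequality.

\section{The correcting vector field}
\label{sec:field}

Consider the function \(q=-\Sc-mn\) on \(M\).  In any orthonormal basis of a
tangent space,
\[
  q=\sum_{i\neq j}\bigl(-1-\sec(e_i,e_j)\bigr)\geq0.
\]
Every two-plane is spanned by two vectors of some orthonormal basis.  Hence
\(q\equiv0\) if and only if \(\sec\equiv-1\), that is, if and only if
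\(X\cong\bH^m(-1)\).

\subsection{From the Laplacian defect to scalar curvature}

Bochner's formula relates \(D\) to \(\Ric(V,V)\), which depends on \(o\).  We
use the Einstein tensor \(G=\Ric-\frac12\Sc\,g\) to exchange this term for
\(q\), which does not.  We regard \(G\) both as a bilinear form and as an
endomorphism.

\begin{lemma}\label{lem:einstein}
On \(U_o\), the vector field \(Z=m(\Delta r)V-G(V)\) satisfies
\[
  LZ\geq q-(m+|G|)D.
\]
\end{lemma}

\begin{proof}
Since \(|\nabla r|=1\), Bochner's formula reads
\(V(\Delta r)=-|\nabla^2r|^2-\Ric(V,V)\).  Together with \eqref{eq:E} and
\(n\geq1\), it gives
\begin{equation}\label{eq:bochner}
\begin{aligned}
  L\bigl((\Delta r)V\bigr)
  &=V(\Delta r)+(\Delta r)(\Delta r-n)\\
  &=-n-2D-|E|^2-\Ric(V,V)+(n+D)D\\
  &\geq-n-\Ric(V,V)-D.
\end{aligned}
\end{equation}
The contracted Bianchi identity says that \(\dv G=0\).  Therefore
\(\dv(G(V))=\langle G,\nabla^2r\rangle\), and
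\begin{equation}\label{eq:bianchi}
\begin{aligned}
  L\bigl(G(V)\bigr)
  &=\tr G-G(V,V)+\langle G,E\rangle-nG(V,V)\\
  &=\Sc-m\Ric(V,V)+\langle G,E\rangle\\
  &\leq\Sc-m\Ric(V,V)+|G|D.
\end{aligned}
\end{equation}
Multiply \eqref{eq:bochner} by \(m\) and subtract \eqref{eq:bianchi}.  The
Ricci terms cancel, leaving \(LZ\geq-mn-\Sc-(m+|G|)D\).
\end{proof}

\subsection{From scalar curvature to its mean}

The function \(q\) may vanish on most of \(M\).  The next field allows us to
replace it by a positive constant.

\begin{lemma}\label{lem:poisson}
Assume that the mean value \(\bar q\) of \(q\) on \(M\) is positive.  Then
there are a smooth vector field \(F\) on \(M\) and a constant
\(\Lambda\geq1\) such that
\[
  \dv F-n|F|\geq\tfrac12\bar q-\Lambda q.
\]
\end{lemma}

\begin{proof}
Since \(M\) is closed and connected and \(\bar q-q\) has mean zero, there is
\(f\in C^\infty(M)\) with \(\Delta f=\bar q-q\) and \(\min f=0\).  Set
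\[
  k=\frac{n^2}{2\bar q},
  \qquad
  F=e^{kf}\nabla f,
  \qquad
  \Lambda=\max_Me^{kf}.
\]
For every real \(x\), one has \(kx^2-nx\geq-n^2/(4k)=-\bar q/2\).  Thus
\[
  \dv F-n|F|
  =e^{kf}\bigl(\bar q-q+k|\nabla f|^2-n|\nabla f|\bigr)
  \geq e^{kf}\bigl(\tfrac12\bar q-q\bigr).
\]
The lemma follows because \(1\leq e^{kf}\leq\Lambda\) and \(q\geq0\).
\end{proof}

\begin{proposition}\label{prop:field}
If \(X\) is not isometric to \(\bH^m(-1)\), there is a constant
\(c\in(0,1]\) with the following property.  For every \(o\in X\), some
smooth vector field \(W\) on \(U_o\) satisfies
\[
  |W|\leq1,
  \qquad
  LW\geq c-D.
\]
\end{proposition}

\begin{proof}
Here \(\bar q>0\).  Put \(C=m+\max_M|G|\).  Since \(LF\geq\dv F-n|F|\),
Lemmas~\ref{lem:einstein} and~\ref{lem:poisson} give
\[
  L(F+\Lambda Z)\geq\tfrac12\bar q-\Lambda CD.
\]
By \eqref{eq:E},
\[
  |F+\Lambda Z|\leq K:=\max_M|F|+\Lambda\bigl(mnb+\max_M|G|\bigr).
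\]
Note that \(K\geq\Lambda C\) and that \(K\) is independent of \(o\).  Take
\(W=(F+\Lambda Z)/K\) and \(c=\min\{1,\bar q/(2K)\}\).
\end{proof}

\section{From the correcting field to hyperbolic rigidity}
\label{sec:rigidity}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that \(X\) is not isometric to \(\bH^m(-1)\).  Given
\(u\in C_c^\infty(X)\), choose \(o\) with \(\supp u\subset U_o\), and take
\(c\) and \(W\) from Proposition~\ref{prop:field}.  For
\(\varepsilon=c/n\leq1\), we have
\[
  D+L(\varepsilon W)\geq(1-\varepsilon)D+\varepsilon c\geq\frac{c^2}{n}.
\]
Lemma~\ref{lem:square}, applied to \(\varepsilon W\), yields
\[
  \int_X|\nabla u|^2
  \geq\left(\frac{n^2}{4}+\frac{c^2}{2}-\frac{c^2}{4}\right)\int_Xu^2.
\]
Since \(c\) is independent of \(u\),
\[
  \lambda_1(X)\geq\frac{n^2+c^2}{4}>\frac{n^2}{4}.
\]

Now let \(X=\bH^m(-1)\).  Lemma~\ref{lem:square} with \(W=0\) gives
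\(\lambda_1(X)\geq n^2/4\).  For \(\beta>n/2\), the Lipschitz function
\(u=e^{-\beta r}\) lies in \(L^2\), because the radial volume density is
\(\sinh^nr\), and \(|\nabla u|=\beta u\) almost everywhere.  Cutting off and
smoothing \(u\) gives \(\lambda_1(X)\leq\beta^2\).  Letting
\(\beta\downarrow n/2\) proves equality.
\end{proof}

\subsection{Where compactness is used}

Compactness of \(M\) enters once in each of the two fields.  It gives the
lower curvature bound that makes \(Z\) bounded.  It also gives a bounded
function \(f\), with bounded gradient, such that \(\Delta f+q\) is a positive
constant.  Jin and Zhu construct two nonhyperbolic spaces with
\(\sec\leq-1\) that attain McKean's bound (see \cite{JZ26}, Subsection~6.2).
The first is a warped product whose curvature is unbounded below.  The
second has pinched curvature and covers a manifold of finite volume; by the
proof above, it can carry no such function \(f\).

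\appendix

\section{The \texorpdfstring{\(p\)}{p}-Laplacian and the Cheeger constant}
\label{app:p}

Both results in this appendix use Proposition~\ref{prop:field} without
change.  Neither is needed for Theorem~\ref{thm:main}.

\subsection{The range \texorpdfstring{\(1<p<\infty\)}{1<p<infinity}}

Young's inequality takes the place of the square in Lemma~\ref{lem:square}.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Put \(\alpha=n/p\) and \(s=p/(p-1)\).  Given \(u\in C_c^\infty(X)\), choose
\(o\) with \(\supp u\subset U_o\), and let \(Y\) be a smooth vector field on
\(U_o\).  The function \(|u|^p\) is \(C^1\).  Integration by parts and the
inequality \(pxy\leq x^p+(p-1)y^s\) for \(x,y\geq0\) give
\[
  \alpha^{p-1}\int_X|u|^p\dv Y
  \leq\int_Xp|\nabla u|\,(\alpha|u|)^{p-1}|Y|
  \leq\int_X|\nabla u|^p+(p-1)\alpha^p\int_X|u|^p|Y|^s.
\]
Equivalently,
\begin{equation}\label{eq:young}
  \int_X|\nabla u|^p
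  \geq\alpha^{p-1}\int_X\bigl(\dv Y-(p-1)\alpha|Y|^s\bigr)|u|^p.
\end{equation}
The choice \(Y=V\) proves \(\lambda_{1,p}(X)\geq\alpha^p\).  On
\(\bH^m(-1)\), the functions \(e^{-\beta r}\) with \(\beta\downarrow\alpha\)
give the reverse inequality, as they did for \(p=2\).

If \(X\) is not hyperbolic, take \(Y=V+\varepsilon W\), with \(W\) from
Proposition~\ref{prop:field} and \(0<\varepsilon\leq1/2\).  The Hessian of
\(y\mapsto|y|^s\) is bounded on \(\{1/2\leq|y|\leq3/2\}\), so Taylor's
formula gives
\[
  |Y|^s\leq1+s\varepsilon\langle V,W\rangle+C_p\varepsilon^2,
\]
where \(C_p>0\) depends only on \(p\).  Since \((p-1)\alpha s=n\) and
\(n-(p-1)\alpha=\alpha\),
\[
  \dv Y-(p-1)\alpha|Y|^s
  \geq\alpha+D+\varepsilon LW-nC_p\varepsilon^2
  \geq\alpha+c\varepsilon-nC_p\varepsilon^2.
\]
Fix \(\varepsilon<c/(nC_p)\).  Then \eqref{eq:young} gives
\(\lambda_{1,p}(X)>\alpha^p\).
\end{proof}

\subsection{The endpoint \texorpdfstring{\(p=1\)}{p=1}}

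The Cheeger constant \(h_{\mathrm{iso}}(X)\) is the infimum of
\(\area(\partial\Omega)/\vol(\Omega)\) over smooth domains
\(\Omega\Subset X\).  Yau's bound \(h_{\mathrm{iso}}(X)\geq n\) follows by
integrating \(\Delta r\geq n\) over \(\Omega\) (see \cite{Yau75}).  Its
equality case is Theorem~1.1 of \cite{JWZ26}.  We recover that result by
averaging a test function along the radial flow.

\begin{theorem}\label{thm:cheeger}
If \(h_{\mathrm{iso}}(X)=m-1\), then \(X\) is isometric to \(\bH^m(-1)\).
\end{theorem}

\begin{proof}
Suppose that \(h_{\mathrm{iso}}(X)=n\) and that \(X\) is not hyperbolic.
Take \(c\) from Proposition~\ref{prop:field}, put \(T=3/c\), and let
\(\delta>0\).  Smoothing the indicator function of a nearly optimal domain
gives a nonnegative \(u\in C_c^\infty(X)\) with
\[
  \int_Xu=1,
  \qquad
  \int_X|\nabla u|\leq n+\delta.
\]
Choose \(o\) with \(\supp u\subset\{r>T+1\}\), and let \(W\) be the
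corresponding field.

\smallskip
\noindent\emph{Radial translation.}
In polar coordinates about \(o\), the volume form is \(J\,dr\,d\theta\) with
\(\partial_r\log J=\Delta r\geq n\).  For \(0\leq t\leq T\) and a continuous
function \(w\) with compact support in \(\{r>T+1\}\), set
\[
  w_t(r,\theta)=e^{nt}w(r+t,\theta).
\]
This function has compact support in \(U_o\).  Since
\(e^{nt}J(r,\theta)\leq J(r+t,\theta)\),
\begin{equation}\label{eq:contraction}
  \int_X|w_t|\leq\int_X|w|.
\end{equation}
Moreover, \(\partial_r(u_t)=(\partial_ru)_t\) and
\(\partial_tu_t=\partial_ru_t+nu_t\).

\smallskip
\noindent\emph{The tangential gradient.}
Let \(\nabla^\top\) denote the part of the gradient orthogonal to \(V\).  We
have \(\int|\partial_ru|\geq\int u\Delta r\geq n\), and the triangle
inequality in \(\mathbb R^2\) gives
\[
  \Bigl(\int_X|\partial_ru|\Bigr)^2+\Bigl(\int_X|\nabla^\top u|\Bigr)^2
  \leq(n+\delta)^2.
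\]
By \eqref{eq:hessian}, the map \((r,\theta)\mapsto(r+t,\theta)\) stretches
vectors tangent to the spheres in \(U_o\) by a factor of at most \(e^{bt}\).
Hence \(|\nabla^\top(u_t)|\leq e^{bt}(|\nabla^\top u|)_t\), and
\eqref{eq:contraction} yields
\begin{equation}\label{eq:tangential}
  \int_X|\nabla^\top(u_t)|\leq e^{bT}\sqrt{2n\delta+\delta^2}.
\end{equation}

\smallskip
\noindent\emph{The loss of mass.}
Put \(a(t)=1-\int_Xu_t\).  Then \(a(0)=0\) and
\[
  a'(t)=-\int_X\partial_ru_t-n\int_Xu_t=\int_XDu_t.
\]
By \eqref{eq:contraction}, the middle expression is at most
\((n+\delta)-n(1-a)=\delta+na\).  Therefore \(a\leq\delta e^{nT}\) on
\([0,T]\).

\smallskip
\noindent\emph{Pairing with \(W\).}
The inequality \(LW\geq c-D\) and integration by parts give
\[
  c(1-a)-a'\leq\int_Xu_t\,LW
  =-\int_X(\partial_tu_t)\langle V,W\rangle
   -\int_X\langle\nabla^\top(u_t),W\rangle.
\]
Integrate over \(0\leq t\leq T\).  The first term on the right contributes
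at most \(\int_X|u_T-u_0|\leq2\), and the second is controlled by
\eqref{eq:tangential}.  Thus
\[
  cT-(cT+1)\delta e^{nT}\leq2+Te^{bT}\sqrt{2n\delta+\delta^2}.
\]
The constants \(b\), \(c\), and \(T\) are independent of \(\delta\).  Letting
\(\delta\downarrow0\) gives \(3=cT\leq2\), a contradiction.
\end{proof}

\begin{thebibliography}{JWZ26}

\bibitem[BM07]{BM07}
G.~P. Bessa and J.~F. Montenegro,
\emph{An extension of Barta's theorem and geometric applications},
Ann. Global Anal. Geom. \textbf{31} (2007), 345--362.

\bibitem[Can03]{Can03}
A.~Candel,
\emph{The harmonic measures of Lucy Garnett},
Adv. Math. \textbf{176} (2003), 187--247.

\bibitem[DT12]{DT12}
C.~De Lellis and P.~M. Topping,
\emph{Almost-Schur lemma},
Calc. Var. Partial Differential Equations \textbf{43} (2012), 347--354.

\bibitem[Ebe73]{Ebe73}
P.~Eberlein,
\emph{Geodesic flows on negatively curved manifolds. II},
Trans. Amer. Math. Soc. \textbf{178} (1973), 57--82.

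\bibitem[GT01]{GT01}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic partial differential equations of second order},
Classics in Mathematics, Springer, 2001.

\bibitem[JWZ26]{JWZ26}
K.~Jin, X.~Wang, and B.~Zhu,
\emph{Cheeger constant rigidity for cocompact negatively curved manifolds},
arXiv:2609.05798 (2026).

\bibitem[JZ26]{JZ26}
K.~Jin and B.~Zhu,
\emph{McKean rigidity for cocompact negatively curved manifolds and the
\(p\)-Laplacian}, arXiv:2608.00944 (2026).

\bibitem[LW10]{LW10}
F.~Ledrappier and X.~Wang,
\emph{An integral formula for the volume entropy with applications to
rigidity}, J. Differential Geom. \textbf{85} (2010), 461--477.

\bibitem[LMS10]{LMS10}
B.~P. Lima, J.~F. Montenegro, and N.~L. Santos,
\emph{Eigenvalue estimates for the \(p\)-Laplace operator on manifolds},
Nonlinear Anal. \textbf{72} (2010), 771--781.

\bibitem[Liu11]{Liu11}
G.~Liu,
\emph{A short proof to the rigidity of volume entropy},
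Math. Res. Lett. \textbf{18} (2011), 151--153.

\bibitem[McK70]{McK70}
H.~P. McKean,
\emph{An upper bound to the spectrum of \(\Delta\) on a manifold of negative
curvature}, J. Differential Geom. \textbf{4} (1970), 359--366.

\bibitem[Pet16]{Pet16}
P.~Petersen,
\emph{Riemannian geometry}, 3rd ed.,
Graduate Texts in Mathematics, vol.~171, Springer, 2016.

\bibitem[Set91]{Set91}
A.~G. Setti,
\emph{A lower bound for the spectrum of the Laplacian in terms of sectional
and Ricci curvature}, Proc. Amer. Math. Soc. \textbf{112} (1991), 277--282.

\bibitem[Wan08]{Wan08}
X.~Wang,
\emph{Harmonic functions, entropy, and a characterization of the hyperbolic
space}, J. Geom. Anal. \textbf{18} (2008), 272--284.

\bibitem[Yau75]{Yau75}
S.-T. Yau,
\emph{Isoperimetric constants and the first eigenvalue of a compact
Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975),
487--507.

\end{thebibliography}

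\end{document}
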